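\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{thm*}{Theorem}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Oc{\mathbb{O}}
\def\fA{\mathfrak{A}}
\def\fM{\mathfrak{M}}
\def\fN{\mathfrak{N}}
\def\fZ{\mathfrak{Z}}
\def\fa{\mathfrak{a}}
\newcommand\ip[2]{{\left\langle{#1},{#2}\right\rangle}}
\providecommand{\Hom}{\mathop{\rm Hom}\nolimits}
\providecommand{\End}{\mathop{\rm End}\nolimits}

\begin{document}

\title[Engel Malcev Algebras in Positive Characteristic]
{The Engel identity for Malcev algebras in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


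\begin{abstract}
For every prime $p\geq 11$ we construct a special Malcev algebra of
characteristic $p$ which satisfies the Engel identity of index $p-6$, and whose
Jacobian ideal is not solvable. This is below the index $p-2$ of Razmyslov's
non-solvable Lie algebras. The same construction gives finite Moufang loops of
exponent $p$ whose associator subloops have unbounded derived length.

We then prove that $p-6$ is the exact threshold. For all $p\geq 11$, an algebra
which satisfies the identities of the imaginary octonions and an Engel identity
of smaller index is solvable. For all but finitely many $p$, every special
Malcev algebra with an Engel identity of smaller index is an extension of a
solvable algebra by a Lie algebra.
\end{abstract}

\maketitle

\section{Introduction and Notation}

We work with algebras over a field $K$, and require neither associativity nor a
unit. The letter $p$ always stands for a prime. The \emph{derived series} of an
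algebra $M$ is given by $M^{(0)}=M$ and $M^{(i+1)}=M^{(i)}M^{(i)}$, and $M$ is
\emph{solvable} if some term of this series is zero.

Let $M$ be anticommutative, and write $yR_x=yx$. We call $M$ \emph{$n$-Engel} if
$yR_x^n=0$ for all $x,y\in M$. The \emph{global} Engel problem asks when this
identity forces nilpotence or solvability, with no restriction on the number of
generators. For Lie algebras of characteristic $p>n$ the two conclusions are
equivalent \cite{Higgins}, and the answer is bracketed by two classical results.

\begin{thm}[Zelmanov \cite{Zel}]
An $n$-Engel Lie algebra is nilpotent if the characteristic is zero, or is large
enough in terms of $n$.
\end{thm}

\begin{thm}[Razmyslov \cite{Raz1,Raz2}]\label{thm:raz}
For every $p\geq 5$ there is a $(p-2)$-Engel Lie algebra of characteristic $p$
which is not solvable.
\end{thm}

Razmyslov deduced that finite groups of exponent $p\geq 5$ have unbounded derived
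length, which settled a problem of Hall and Higman.

The problem has a natural counterpart one step beyond Lie algebras. The
\emph{Jacobian} of an anticommutative algebra is
\[
  J(x,y,z)=(xy)z+(yz)x+(zx)y.
\]
For subspaces $U_1,U_2,U_3$ we write $J(U_1,U_2,U_3)$ for the span of the
corresponding values.

\begin{dfn}
A \emph{Malcev algebra} is an anticommutative algebra satisfying
\begin{equation}\label{eq:malcev}
  J(x,y,xz)=J(x,y,z)x.
\end{equation}
Its \emph{Jacobian ideal} is $J(M)=J(M,M,M)$.
\end{dfn}

In characteristic not $2$ this is indeed an ideal \cite{Sagle}, and $M/J(M)$ is
the largest Lie quotient of $M$. If $A$ is an alternative algebra, then the
commutator $[x,y]=xy-yx$ turns it into a Malcev algebra $A^{(-)}$. The Jacobian
of $A^{(-)}$ is six times the associator $(x,y,z)=(xy)z-x(yz)$. Subalgebras of
the algebras $A^{(-)}$ are called \emph{special}. The basic example which is not
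a Lie algebra is the seven-dimensional algebra of imaginary octonions.

Malcev algebras are related to Moufang loops as Lie algebras are to groups.
Filippov \cite{Fil1} proved that Engel Malcev algebras are locally nilpotent,
and this is one of the ingredients in the work on the restricted Burnside
problem for Moufang loops \cite{GSZ}. The global solvability of Engel Malcev
algebras in characteristic zero also goes back to Filippov, given Zelmanov's
theorem; see the survey \cite{KS}. A compactness argument transfers such a result
to characteristic $p$, but only when $p$ exceeds an unspecified function of $n$.
This leaves the following problem.

\smallskip
\emph{For which $n$ and $p$ does the global Engel problem for Malcev algebras
reduce to the one for Lie algebras? That is, when does the $n$-Engel identity
force $J(M)$ to be solvable?}
\smallskip

Theorem~\ref{thm:raz} gives no information here, since $J(M)=0$ for a Lie
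algebra. We are not aware of any earlier example with $n<p$ and $J(M)$
non-solvable, or of an earlier sharp bound. We show that the transition occurs at
$n=p-6$.

\begin{thm*}[Theorem~\ref{thm:example}]
Over every field of characteristic $p\geq 11$ there is a special $(p-6)$-Engel
Malcev algebra whose Jacobian ideal is not solvable.
\end{thm*}

\begin{thm*}[Theorem~\ref{thm:main}]
There is an absolute constant $p_0\geq 11$ with the following property. Let $K$
be a field of characteristic $p\geq p_0$, and let $n\geq 1$. Then all special
$n$-Engel Malcev algebras over $K$ have a solvable Jacobian ideal if and only if
$n\leq p-7$.
\end{thm*}

In the variety generated by the imaginary octonions, the threshold is exact for
every $p\geq 11$ (Theorem~\ref{thm:octonion} and Corollary~\ref{cor:octonion}).

Since $5$-Engel Lie algebras of characteristic $p>7$ are nilpotent \cite{VL}, the
first theorem shows that the Malcev and the Lie problems have different answers:

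\begin{cor}
In characteristic $11$ there is a non-solvable $5$-Engel Malcev algebra, although
every $5$-Engel Lie algebra is nilpotent.
\end{cor}

For loops, the Hall--Higman problem has a version on which groups say nothing,
obtained by passing to the associator subloop. We answer it for $p\geq 11$.

\begin{thm*}[Theorem~\ref{thm:loops}]
Let $p\geq 11$. For every $d\geq 3$ there is a finite $d$-generated Moufang loop
of exponent $p$ whose associator subloop has derived length greater than
$\log_2(d/3)$.
\end{thm*}

The numbers $p-2$ and $p-6$ have a common origin. In both cases, the Engel
identity appears as soon as $p$ divides an even moment of the length of a
Gaussian vector:
\smallskip
\begin{center}
\begin{tabular}{c | c c c}
 & dimension & moments & Engel index \\
\hline
Lie & $3$ & $3\cdot 5\cdot 7\cdots$ & $p-2$ \\
Malcev & $7$ & $7\cdot 9\cdot 11\cdots$ & $p-6$
\end{tabular}
\end{center}
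\smallskip

The method of Section~\ref{sec:example} is to divide an algebra of covariants by
the radical of a pairing modulo $p$. It is Razmyslov's method, applied to $G_2$
in place of $SL_2$. In current terms it is semisimplification \cite{EO}, and the
vanishing that we use is an instance of the vanishing of high symmetric powers
in the Verlinde category \cite{EOV}. Lie algebras and composition algebras in
such categories are studied in \cite{ACEOPS} and \cite{ER}. Our proofs do not
use this language. The operators $\Phi$ of Section~\ref{sec:sharp} are, up to
normalization, Filippov's centroid operators \cite{Fil2}. The one deep result on
which we rely is the nilpotence theorem of Zelmanov and Shestakov
(Theorem~\ref{thm:ZS}), and it is needed only for Theorem~\ref{thm:main}.

\section{A Nil Quotient of the Octonion Covariants}\label{sec:example}

Let $\Oc=\Z\oplus V$ be the ring of real octonions with integer coordinates,
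where $V$ is spanned by the imaginary units $e_1,\dots,e_7$. We take
$1,e_1,\dots,e_7$ to be orthonormal. For $x,y\in V$ we have
$xy=-\ip{x}{y}+x\times y$, and
\begin{equation}\label{eq:cross}
\begin{gathered}
  x\times y=-y\times x,\qquad \ip{x\times y}{z}=\ip{x}{y\times z},\\
  (x\times y)\times y=\ip{x}{y}y-\ip{y}{y}x.
\end{gathered}
\end{equation}
For $a\neq b$ we have $e_a\times e_b=\pm e_c$, where $\{a,b,c\}$ is a line of the
Fano plane. The compact group $G_2$ of automorphisms of $\Oc\otimes\R$ acts
orthogonally, and is transitive on the unit sphere of $V\otimes\R$. We call a
multilinear map between lattices \emph{equivariant} if its real extension
commutes with $G_2$.

Throughout this section $p\geq 11$. Our aim is the following.

\begin{thm}\label{thm:example}
Over every field of characteristic $p\geq 11$ there is a special $(p-6)$-Engel
Malcev algebra whose Jacobian ideal is not solvable.
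\end{thm}

We begin by defining the algebra. We then check the Engel identity, and finally
exhibit non-zero elements in all terms of the derived series.

\subsection{Negligible Covariants}

Let $\Omega$ be the commutative ring generated by the elements $t_{ia}$ ($i\in\N$,
$1\leq a\leq 7$), subject to $t_{ia}t_{ib}=0$ for all $i,a,b$. The ring
$\Oc\otimes\Omega$ is alternative. Put $\xi_i=\sum_a e_a\otimes t_{ia}$. For a
finite set $S\subset\N$, evaluation at $(\xi_i)_{i\in S}$ identifies the
multilinear maps $V^S\to\Oc$ with a homogeneous component of
$\Oc\otimes\Omega$. We call $S$ the \emph{support} of such a map. Two maps with
disjoint supports are multiplied pointwise, and the product is zero if the
supports meet.

\begin{dfn}
Let $\fA(S)$ be the group of equivariant multilinear maps $V^S\to\Oc$, and let
\[
  \fA=\bigoplus_{S\neq\emptyset}\fA(S)\subset\Oc\otimes\Omega.
\]
Write $\fA=\fZ\oplus\fM$, where $\fZ$ consists of the maps with values in $\Z$,
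and $\fM$ of the maps with values in $V$.
\end{dfn}

Thus $\fA$ is an alternative ring, $\fZ$ is central in it, and $\fM$ is closed
under $[x,y]=2\,x\times y$.

For multilinear maps $f,g\colon V^S\to\Oc$ put
\[
  (f\mid g)=\sum_{\mathbf{e}}\ip{f(\mathbf{e})}{g(\mathbf{e})}\in\Z,
\]
where $\mathbf{e}$ runs over $\{e_1,\dots,e_7\}^S$.

\begin{dfn}
An element $f\in\fA(S)$ is \emph{negligible} if $p$ divides $(f\mid g)$ for all
$g\in\fA(S)$. We denote by $\fN$ the additive span of the negligible elements of
all the $\fA(S)$.
\end{dfn}

Clearly $p\fA\subseteq\fN$. Since $\fZ$ and $\fM$ are orthogonal, $\fN$ is the
sum of its intersections with them.

\begin{lem}\label{lem:ideal}
The subgroup $\fN$ is an ideal of $\fA$. Moreover, if
$f\in\fA(\{1,\dots,m\})$ is negligible and $y_1,\dots,y_m\in\fM$, then
$f(y_1,\dots,y_m)\in\fN$.
\end{lem}

\begin{proof}
Let $L\colon\Hom(V^{\otimes S},\Oc)\to\Hom(V^{\otimes S'},\Oc)$ be an
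equivariant $\Z$-linear map. Both lattices have orthonormal bases for the pairing
$(\cdot\mid\cdot)$, and $G_2$ preserves this pairing. Hence the transpose $L^*$ is
again integral and equivariant, so it takes $\fA(S')$ into $\fA(S)$. As
$(Lf\mid g)=(f\mid L^*g)$, the map $L$ takes negligible elements to negligible
elements.

Multiplication on either side by a homogeneous element of $\fA$ is a map of this
kind, or is zero. The same holds for the substitution of homogeneous elements
$y_1,\dots,y_m\in\fM$. The general case follows by multilinearity.
\end{proof}

\begin{dfn}
Let $A_p=\fA/\fN$. We denote the images of $\fZ$ and $\fM$ in it by $Z_p$ and
$M_p$.
\end{dfn}

So $A_p=Z_p\oplus M_p$ is an alternative $\F_p$-algebra, and $M_p$ is a
subalgebra of $A_p^{(-)}$.

\subsection{The Engel Identity and the Derived Series}

\begin{prop}\label{prop:nil}
We have $x^{p-6}=0$ in $A_p$ for every $x\in M_p$.
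\end{prop}

\begin{proof}
Let $r=(p-5)/2$, and let
\[
  h(x_1,\dots,x_{2r})=\sum_{\pi}\prod_{\{i,j\}\in\pi}\ip{x_i}{x_j},
\]
where $\pi$ runs over the perfect matchings of $\{1,\dots,2r\}$. Define
$E\in\fM$ by the condition $\ip{E(x_1,\dots,x_{2r-1})}{x_{2r}}=h$.

We claim that $E$ is negligible. Let $g\in\fM$ have the same support as $E$, and
put $\tilde g=\ip{g(x_1,\dots,x_{2r-1})}{x_{2r}}$. Let $X=\sum X_ae_a$ be a
standard Gaussian vector in $\R^7$. By Wick's formula,
$h(e_{a_1},\dots,e_{a_{2r}})$ is the expectation of $X_{a_1}\cdots X_{a_{2r}}$.
Therefore
\[
  (E\mid g)=\sum_{\mathbf{e}}h(\mathbf{e})\,\tilde g(\mathbf{e})
  =\mathbb{E}\,\tilde g(X,\dots,X).
\]
The polynomial $\tilde g(X,\dots,X)$ is $G_2$-invariant, and so is constant on the
unit sphere. It is thus equal to $c\ip{X}{X}^r$, where
$c=\tilde g(e_1,\dots,e_1)\in\Z$. Consequently,
\[
  (E\mid g)=c\cdot 7\cdot 9\cdots(2r+5).
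\]
The last factor is $p$, which proves the claim.

Now let $x\in\fM$. Since $x^2=-\ip{x}{x}$, Lemma~\ref{lem:ideal} gives
\[
  \pm(2r-1)!!\;x^{2r-1}=(2r-1)!!\ip{x}{x}^{r-1}x=E(x,\dots,x)\in\fN.
\]
Here $2r-1=p-6$, so the coefficient is invertible modulo $p$.
\end{proof}

\begin{cor}\label{cor:engel}
The Malcev algebra $M_p$ is $(p-6)$-Engel.
\end{cor}

\begin{proof}
For $x,y\in\fM$, the relations \eqref{eq:cross} give
\[
  ((y\times x)\times x)\times x=-\ip{x}{x}\,y\times x.
\]
Hence the commutator of $y$ with $x$, iterated $2k+1$ times, is equal to
$4^k[y,x^{2k+1}]$. Take $2k+1=p-6$ and apply Proposition~\ref{prop:nil}.
\end{proof}

It remains to see that enough of $\fA$ survives in the quotient. Let
$f_0=(\xi_1,\xi_2,\xi_3)$ be the associator. Define inductively
$f_{i+1}=[f_i,f_i']$, where $f_i'$ is a copy of $f_i$ in the next
$3\cdot 2^i$ variables. All the $f_i$ lie in $\fM$.

\begin{prop}\label{prop:survive}
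None of the $f_i$ is negligible.
\end{prop}

\begin{proof}
For a homogeneous $f\in\fM$, the quadratic form
$u\mapsto\sum_{\mathbf{e}}\ip{f(\mathbf{e})}{u}^2$ is invariant and integral. It is
therefore equal to $c(f)\ip{u}{u}$ for some $c(f)\in\Z$, and $(f\mid f)=7c(f)$.

Suppose that $f$ and $g$ have disjoint supports. Applying the definition of $c$
first to $f$ and then to $g$, we obtain
\[
  \sum_{\mathbf{e},\mathbf{e}'}\ip{f(\mathbf{e})\times g(\mathbf{e}')}{e_1}^2
  =c(f)c(g)\sum_{a,b}\ip{e_a\times e_b}{e_1}^2=6\,c(f)c(g).
\]
Thus $c([f,g])=24\,c(f)c(g)$.

The associator $(e_a,e_b,e_c)$ is zero if $a,b,c$ lie on a line of the Fano plane.
For each of the other $7\cdot 6\cdot 4$ ordered triples it is $\pm 2$ times a basis
vector. Hence $c(f_0)=96$. By induction, $(f_i\mid f_i)$ has no prime factors other
than $2$, $3$ and $7$, and so is not divisible by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
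The image of $f_0$ lies in $J(M_p)$, because the Jacobian is six times the
associator. So the image of $f_i$ is a non-zero element of $J(M_p)^{(i)}$. Together
with Corollary~\ref{cor:engel}, this proves the theorem over $\F_p$. Since
$p-6<p$, the Engel identity is equivalent to its full linearization, and is
preserved by extension of scalars.
\end{proof}

\subsection{Moufang Loops of Exponent $p$}

The \emph{commutator} $\kappa$ of two elements $u,v$ of a loop, and the
\emph{associator} $\alpha$ of three elements $u,v,w$, are defined by
$uv=(vu)\kappa$ and $(uv)w=(u(vw))\alpha$. The \emph{associator subloop} is the
smallest normal subloop whose quotient is a group.

\begin{thm}\label{thm:loops}
Let $p\geq 11$. For every $d\geq 3$ there is a finite $d$-generated Moufang loop of
exponent $p$ whose associator subloop has derived length greater than
$\log_2(d/3)$.
\end{thm}

\begin{proof}
The elements of $A_p$ supported on subsets of $\{1,\dots,d\}$ form a finite
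nilpotent alternative algebra $B$. After adjoining a unit, $1+B$ is a finite
Moufang loop. Let $L$ be the subloop generated by $1+\xi_1,\dots,1+\xi_d$.

Write an element of $B$ as $z+x$, with $z\in Z_p$ and $x\in M_p$. The element $z$ is
a sum of central homogeneous elements, each of square zero, so $z^p=0$. Also
$x^p=0$, by Proposition~\ref{prop:nil}. Since $z$ and $x$ generate a commutative
associative algebra, $(1+z+x)^p=1$. Thus $L$ has exponent $p$.

Let $a,b,c\in B$ be homogeneous, with pairwise disjoint supports. The element
$(a,b,c)$ is annihilated by $a$, $b$, $c$ and all of their products. It follows
that the associator of $1+a$, $1+b$, $1+c$ in the loop is exactly $1+(a,b,c)$. In
the same way, the commutator of $1+a$ and $1+b$ is $1+[a,b]$. Hence, when
$3\cdot 2^i\leq d$, the element $1+f_i$ lies in the $i$-th derived subloop of the
associator subloop of $L$. It is not $1$, by Proposition~\ref{prop:survive}.
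\end{proof}

\section{Engel Identities of Smaller Index}\label{sec:sharp}

We now show that the index $p-6$ cannot be lowered. This is done in two stages.
First we treat the algebras which satisfy a certain finite set $\Sigma$ of
identities of $(V,\times)$. Then we show that in a special Malcev algebra of large
characteristic, the failure of $\Sigma$ affects only a solvable part of the
Jacobian ideal. It is essential that $\Sigma$ depends neither on $n$ nor on $p$.

\subsection{A Finite Set of Identities}

Define multilinear anticommutative polynomials over $\Z[1/6]$ by
\begin{align*}
  W(x,y,z)&=(xy)z-\tfrac13J(x,y,z),\\
  \Phi(a,b,c)y&=\tfrac12\bigl(W(c,y,ab)-W(b,c,ay)+W(y,b,ac)\bigr).
\end{align*}
We regard $\Phi(a,b,c)$ as an operator acting on $y$.

\begin{lem}\label{lem:Phi}
In the algebra $(V\otimes\Z[1/6],\times)$ we have
\[
  W(x,y,z)=\ip{x}{z}y-\ip{y}{z}x,\qquad \Phi(a,b,c)y=\ip{a\times b}{c}y.
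\]
\end{lem}

\begin{proof}
The map $(x\times y)\times z-\ip{x}{z}y+\ip{y}{z}x$ is skew in $x,y$, and by
\eqref{eq:cross} it vanishes when $z=y$. So it is alternating. Summing over the
cyclic permutations of $x,y,z$ shows that it equals $\frac13J(x,y,z)$. This gives
the first formula.

The form $\varphi(a,b,c)=\ip{a\times b}{c}$ is alternating, and by the first formula
\begin{align*}
  W(c,y,a\times b)&=\varphi(a,b,c)y-\varphi(a,b,y)c,\\
  -W(b,c,a\times y)&=\varphi(a,b,y)c+\varphi(a,y,c)b,\\
  W(y,b,a\times c)&=-\varphi(a,y,c)b+\varphi(a,b,c)y.
\end{align*}
Adding these gives the second.
\end{proof}

In the next definition, each of the letters $u,v,w,u_i,v_j$ stands for a product of
two variables, with different variables for different letters. For $u=ab$, we
write $\ip{u}{v}$ for the operator $\Phi(a,b,v)$. An equation between operators is
understood as applied to one further variable.

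\begin{dfn}
Let $\Sigma$ consist of the following multilinear identities:
\begin{subequations}
\begin{align}
  \Phi(a,b,c)(yz)&=(\Phi(a,b,c)y)z, \label{id:centroid}\\
  \ip{u}{v}&=\ip{v}{u}, \label{id:sym}\\
  \ip{uv}{w}&=\ip{u}{vw}, \label{id:inv}\\
  W(u,v,w)&=\ip{u}{w}v-\ip{v}{w}u, \label{id:W}\\
  \det\bigl(\ip{u_i}{v_j}\bigr)_{1\leq i,j\leq 8}&=0. \label{id:det}
\end{align}
\end{subequations}
In the determinant, the operators are composed in the order of the rows.
\end{dfn}

By Lemma~\ref{lem:Phi}, all of these hold in $(V\otimes\Z[1/6],\times)$.

\begin{thm}\label{thm:octonion}
Let $M$ be an anticommutative algebra of characteristic $p\geq 11$ which satisfies
$\Sigma$. If $M$ is $n$-Engel with $1\leq n\leq p-7$, then $M$ is solvable, of
derived length at most $4+\lceil 7\log_2(n+1)\rceil$.
\end{thm}

Until the end of the proof we fix such an algebra $M$, and put
$k=\lceil n/2\rceil$. Since $p-7$ is even, we have $2\leq 2k\leq p-7$, and $M$ is
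$2k$-Engel. Let $B=M^{(1)}$ and $C=M^{(2)}$.

Let $\Gamma\subseteq\End_K(M)$ be the unital algebra generated by the operators
$\Phi(a,b,c)$. By \eqref{id:centroid} and anticommutativity, the product of $M$ is
$\Gamma$-bilinear. Hence every multilinear polynomial is $\Gamma$-multilinear on
$M$. In particular $\Phi(a,b,c)y$ is $\Gamma$-linear in $y$, so $\Gamma$ is
commutative.

For $u=\sum a_ib_i$ and $v$ in $B$, put $\ip{u}{v}=\sum\Phi(a_i,b_i,v)$. This does
not depend on the way $u$ is written. Indeed, when $v=cd$ it is equal to
$\Phi(c,d,u)$, by \eqref{id:sym}. We thus have a symmetric $\Gamma$-bilinear form
$B\times B\to\Gamma$, and \eqref{id:inv}--\eqref{id:det} hold for arbitrary elements
of $B$. Write $q(x)=\ip{x}{x}$. As $J(y,x,x)=0$, the identity \eqref{id:W} gives
\begin{equation}\label{eq:R2}
  yR_x^2=\ip{x}{y}x-q(x)y,\qquad yR_x^3=-q(x)\,yx\qquad(x,y\in B).
\end{equation}

\begin{lem}\label{lem:start}
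For all $x,y,z\in C$ we have
\begin{enumerate}
\item $q(x)^k\ip{y}{z}=q(x)^{k-1}\ip{x}{y}\ip{x}{z}$,
\item $q(x)^{k+1}=0$.
\end{enumerate}
\end{lem}

\begin{proof}
For $x,y\in B$, the Engel identity and \eqref{eq:R2} give
\[
  0=yR_x^{2k}=(-q(x))^{k-1}\bigl(\ip{x}{y}x-q(x)y\bigr).
\]
Pairing with $z$ proves the first claim. Multiplying by $x$ instead, we get
$q(x)^k\,xy=0$ for all $x,y\in B$. If $x\in C$, write $x=\sum y_iz_i$ with
$y_i,z_i\in B$. Then, by \eqref{id:inv},
\[
  q(x)^{k+1}=\sum_i q(x)^k\ip{x}{y_iz_i}=\sum_i\ip{q(x)^k\,xy_i}{z_i}=0.
  \qedhere
\]
\end{proof}

\subsection{Determinantal Ideals}

We would like to apply the Laplacian to the equations of Lemma~\ref{lem:start}
until no power of $q$ is left. There is no basis of $C$ over which to sum, so we
use the Laplacian along $r$ given vectors, for one value of $r$ at a time.

\begin{dfn}
Let $I_r$ be the ideal of $\Gamma$ generated by the determinants
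$\det(\ip{a_i}{b_j})_{1\leq i,j\leq r}$, where $a_i,b_j\in C$.
\end{dfn}

By \eqref{id:det}, $I_8=0$. Let $D$ be one of the generators of $I_r$, and let
$D_{ij}$ be the cofactor of the entry $\ip{a_i}{b_j}$. For all $x\in C$ we have
\begin{equation}\label{eq:cofactor}
\begin{split}
  \sum_{i,j}D_{ij}\ip{a_i}{b_j}&=rD,\\
  \sum_{i,j}D_{ij}\ip{x}{a_i}\ip{x}{b_j}&\equiv D\,q(x)\pmod{I_{r+1}}.
\end{split}
\end{equation}
The second formula is the expansion of the determinant obtained by adjoining $x$
to both of the lists $a_1,\dots,a_r$ and $b_1,\dots,b_r$.

\begin{lem}\label{lem:laplace}
Let $\fa$ be an ideal of $\Gamma$, and let $m\geq 1$ be such that $2m<p$ and
$p\nmid r+2m-2$. If $\fa\,q(x)^m\subseteq I_{r+1}$ for all $x\in C$, then
$\fa I_r\,q(x)^{m-1}\subseteq I_{r+1}$ for all $x\in C$.
\end{lem}

\begin{proof}
The expression $q(x+sa_i+tb_j)^m$ is a polynomial of degree less than $p$ in each of
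$s$ and $t$. Letting $s,t$ range over $\F_p$, we see that $\fa$ multiplies each of
its coefficients into $I_{r+1}$. The coefficient of $st$ is
\[
  2m\,q(x)^{m-1}\ip{a_i}{b_j}+4m(m-1)\,q(x)^{m-2}\ip{x}{a_i}\ip{x}{b_j},
\]
where the second term is absent if $m=1$. Multiply by $D_{ij}$ and sum over $i$ and
$j$. By \eqref{eq:cofactor}, the result is congruent modulo $I_{r+1}$ to
\[
  2m\,(r+2m-2)\,D\,q(x)^{m-1},
\]
and the numerical factor is invertible.
\end{proof}

\begin{prop}\label{prop:nilpotent}
We have $I_r^{\,k+1}\subseteq I_{r+1}$ for $1\leq r\leq 7$. In particular,
$I_1^{(k+1)^7}=0$.
\end{prop}

\begin{proof}
Suppose first that $r\leq 6$. Start from $q(x)^{k+1}=0$, and apply
Lemma~\ref{lem:laplace} for $m=k+1,k,\dots,1$. This is allowed, since $2m\leq p-5$
and
\[
  1\leq r+2m-2\leq 6+2k\leq p-1.
\]
We obtain $I_r^{\,k+1}\subseteq I_{r+1}$.

For $r=7$ the first of these steps would fail when $2k=p-7$, and we use the other
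part of Lemma~\ref{lem:start} in its place. Put $y=a_i$ and $z=b_j$ there, multiply
by $D_{ij}$, and sum. As $I_8=0$, the formulas \eqref{eq:cofactor} give
$7D\,q(x)^k=D\,q(x)^k$. So $I_7\,q(x)^k=0$. Now apply Lemma~\ref{lem:laplace} for
$m=k,\dots,1$, where $7+2m-2\leq p-2$. This gives $I_7^{\,k+1}=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:octonion}]
By \eqref{eq:R2}, the algebra $C/I_1C$ satisfies $(xy)y=0$. In an anticommutative
algebra with this identity, $(xy)z$ is alternating. Hence $((xy)z)w$ is alternating
in all four variables, and is equal to $(zw)(xy)$. Interchanging the pairs $(x,y)$
and $(z,w)$ is an even permutation, but it changes the sign of $(zw)(xy)$. So this
product is zero, and $C^{(2)}\subseteq I_1C$.

It follows that
\[
  M^{(4+t)}=C^{(2+t)}\subseteq I_1^{\,2^t}C.
\]
By Proposition~\ref{prop:nilpotent}, this is zero once $2^t\geq(k+1)^7$. Finally,
$k\leq n$.
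\end{proof}

The algebra $M_p$ is a quotient of a subring of $(V\otimes\Omega,\,2\times)$, and so
satisfies $\Sigma$. Combining Theorem~\ref{thm:octonion} with
Section~\ref{sec:example}, we have:

\begin{cor}\label{cor:octonion}
Let $K$ be a field of characteristic $p\geq 11$. All $n$-Engel anticommutative
$K$-algebras satisfying $\Sigma$ are solvable if and only if $n\leq p-7$.
\end{cor}

\subsection{Special Malcev Algebras}

We come to the main result.

\begin{thm}\label{thm:main}
There is an absolute constant $p_0\geq 11$ with the following property. Let $K$ be a
field of characteristic $p\geq p_0$, and let $n\geq 1$. Then all special $n$-Engel
Malcev algebras over $K$ have a solvable Jacobian ideal if and only if $n\leq p-7$.

Moreover, when $n\leq p-7$ the derived length of the Jacobian ideal is at most
$7\log_2(n+1)+c$, for an absolute constant $c$.
\end{thm}

The proof uses the following theorem, which holds in characteristic zero. Shestakov
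\cite{Sh} identified the ideal in question with the radical of the free alternative
algebra, and Zelmanov and Shestakov \cite{ZS} proved that this radical is nilpotent.

\begin{thm}[\cite{Sh,ZS}]\label{thm:ZS}
In the free alternative $\Q$-algebra of countable rank, the intersection of the
associator ideal with the ideal of identities of the octonion algebra is nilpotent.
\end{thm}

The solvability of an ideal is, on the face of it, an infinite system of identities.
Such a system need not pass from characteristic zero to almost all primes. The next
lemma reduces the system that we need to a finite one.

We use two facts from \cite{Sagle}, valid in every Malcev algebra of characteristic
not $2$. The first is the identity
\begin{equation}\label{eq:sagle}
  2uJ(x,y,z)=J(u,x,yz)+J(u,y,zx)+J(u,z,xy).
\end{equation}
The second is that for all $a$ and $z$, the map
\begin{equation}\label{eq:der}
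  u\longmapsto (ua)z-(uz)a+u(az)
\end{equation}
is a derivation.

\begin{lem}\label{lem:finite}
Let $M$ be a Malcev algebra of characteristic not $2$. Let $U$ be a subspace which is
stable under all derivations, and let $I$ be the ideal that it generates. Then
\[
  J(I,M,M)=J(U+UM,M,M),
\]
and this subspace is an ideal.
\end{lem}

\begin{proof}
The linearization of \eqref{eq:malcev} is
\begin{equation}\label{eq:linear}
  J(x,y,wz)+J(w,y,xz)=J(x,y,z)w+J(w,y,z)x.
\end{equation}
Fix $u\in M$, and let $\equiv$ denote congruence modulo $J(u,M,M)$. Taking $y=u$ in
\eqref{eq:linear} gives $J(u,x,z)w+J(u,w,z)x\equiv 0$. So $J(u,x,z)w$ is alternating
in $x,z,w$, up to $\equiv$. Taking $w=u$ in \eqref{eq:linear}, and using
\eqref{eq:sagle}, gives
\begin{equation}\label{eq:move}
  J(uz,x,y)\equiv J(u,y,z)x.
\end{equation}
Hence $J(uz,x,y)$ is alternating in $x,y,z$, up to $\equiv$. It also follows from
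\eqref{eq:move} that $J(I,M,M)$ is an ideal.

Put $U_0=U$, $U_{m+1}=U_m+U_mM$ and $P_m=J(U_m,M,M)$. Every $U_m$ is stable under
derivations, and their union is $I$. Let $m\geq 1$ and $u\in U_{m-1}$, and consider
\[
  J((ua)z,x,y)\pmod{P_m}.
\]
This expression is skew in $z$ and $x$, since $ua\in U_m$. It is symmetric in $a$ and
$z$, since $(ua)z-(uz)a\in U_m$ by \eqref{eq:der}. A multilinear map which is
symmetric in $a,z$ and skew in $z,x$ is zero. As $U_{m+1}=U_m+(U_{m-1}M)M$, we
conclude that $P_{m+1}=P_m$ for all $m\geq 1$.
\end{proof}

For a Malcev algebra $M$ of characteristic not $2$ or $3$, write each identity of
$\Sigma$ in the form $f=0$. Let $\Sigma(M)$ be the ideal generated by the values of
these polynomials $f$, and put
\[
  T(M)=J(\Sigma(M),M,M).
\]

\begin{prop}\label{prop:transfer}
There are absolute constants $t$ and $p_0\geq 11$ such that $T(M)^{(t)}=0$ for every
special Malcev algebra $M$ of characteristic $p\geq p_0$.
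\end{prop}

\begin{proof}
The span of the values of a multilinear polynomial is stable under derivations. By
Lemma~\ref{lem:finite}, $T(M)$ is therefore spanned by the values of the finite set of
multilinear polynomials
\[
  \Sigma_0=\{J(f,y,z),\ J(fw,y,z)\ :\ f\in\Sigma\},
\]
where $w,y,z$ are new variables. Let $\Sigma_{i+1}$ consist of the products of two
members of $\Sigma_i$, written in disjoint sets of variables. Then $\Sigma_i$ is finite
and does not depend on $M$, and its values span $T(M)^{(i)}$.

Regard these polynomials as elements of the free alternative $\Q$-algebra, by reading
each product as a commutator. The members of $\Sigma_0$ lie in the associator ideal,
as they are Jacobians. They also vanish on the octonions, because the scalars are
central and the commutator of imaginary octonions is $2\,x\times y$. By
Theorem~\ref{thm:ZS}, there is a $t$ such that all members of $\Sigma_t$ are zero in the
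free alternative $\Q$-algebra.

Since $\Sigma_t$ is finite, there is an integer $N\geq 1$ such that $Ng$ has integer
coefficients and is zero in the free alternative ring, for every $g\in\Sigma_t$. Take
$p_0=\max(11,N+1)$. For $p\geq p_0$, the members of $\Sigma_t$ vanish on $A^{(-)}$ for
every alternative algebra $A$ of characteristic $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_0$ and $t$ as in Proposition~\ref{prop:transfer}. If $n\geq p-6$, then the
algebra of Theorem~\ref{thm:example} is $n$-Engel, and its Jacobian ideal is not
solvable.

Suppose that $n\leq p-7$, and let $M$ be special and $n$-Engel. The quotient
$M/\Sigma(M)$ satisfies $\Sigma$. So by Theorem~\ref{thm:octonion},
\[
  J(M)^{(s)}\subseteq\Sigma(M)\cap J(M),\qquad s=4+\lceil 7\log_2(n+1)\rceil.
\]
By \eqref{eq:sagle}, $\Sigma(M)J(M)\subseteq T(M)$. Hence $J(M)^{(s+1)}\subseteq T(M)$,
and $J(M)^{(s+1+t)}=0$ by Proposition~\ref{prop:transfer}.
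\end{proof}

\begin{cor}
Let $p\geq p_0$ and $n\leq p-7$. A special $n$-Engel Malcev algebra $M$ of
characteristic $p$ is solvable if and only if the Lie algebra $M/J(M)$ is solvable.
\end{cor}

\subsection{Concluding Remarks}

The examples of Section~\ref{sec:example}, and the threshold of
Corollary~\ref{cor:octonion}, are valid for every $p\geq 11$. Theorem~\ref{thm:main}
falls short of the fully general statement in two respects: we have no explicit value
for $p_0$, and we assume speciality. Both restrictions enter only through
Proposition~\ref{prop:transfer}. A direct proof that $T(M)$ is solvable, in every Malcev
algebra of characteristic at least $11$, would remove them. For the radical of the free
Malcev algebra, which is closely related to this ideal, see \cite{KorSh}.

The primes $5$ and $7$ are not covered by our construction, and we do not know whether
Theorem~\ref{thm:loops} holds for them.

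Finally, our results concern the Jacobian ideal, and leave the Lie quotient untouched.
In particular, they do not decide whether Razmyslov's index $p-2$ is the smallest
possible for Lie algebras.

\begin{thebibliography}{99}

\bibitem{ACEOPS}
I.~Angiono, A.~Czenky, P.~Etingof, V.~Ostrik, J.~Plavnik and G.~Sanmarco,
\emph{Lie algebras in symmetric tensor categories}, arXiv:2610.27492.

\bibitem{ER}
A.~Elduque and J.~R\'andez-Ib\'a\~nez,
\emph{Composition algebras in symmetric tensor categories}, arXiv:2608.04668.

\bibitem{EO}
P.~Etingof and V.~Ostrik,
\emph{On semisimplification of tensor categories}, in: Representation Theory and
Algebraic Geometry, Birkh\"auser, 2022.

\bibitem{EOV}
P.~Etingof, V.~Ostrik and S.~Venkatesh,
\emph{Computations in symmetric fusion categories in characteristic $p$},
Int. Math. Res. Not. (2017), 468--489.

\bibitem{Fil1}
V.~T.~Filippov, \emph{On Engel Mal'tsev algebras}, Algebra i Logika \textbf{15} (1976).

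\bibitem{Fil2}
V.~T.~Filippov, \emph{Imbedding of Mal'tsev algebras into alternative algebras},
Algebra i Logika \textbf{22} (1983).

\bibitem{GSZ}
A.~Grishkov, L.~Sabinina and E.~Zelmanov,
\emph{The restricted Burnside problem for Moufang loops},
Math. Proc. Cambridge Philos. Soc. \textbf{173} (2022).

\bibitem{Higgins}
P.~J.~Higgins, \emph{Lie rings satisfying the Engel condition},
Proc. Cambridge Philos. Soc. \textbf{50} (1954), 8--15.

\bibitem{KorSh}
A.~I.~Kornev and I.~P.~Shestakov, \emph{On the radical of a free Malcev algebra},
Proc. Amer. Math. Soc. \textbf{140} (2012).

\bibitem{KS}
E.~N.~Kuz'min and I.~P.~Shestakov, \emph{Non-associative structures}, in: Algebra VI,
Encyclopaedia Math. Sci. \textbf{57}, Springer, 1995.

\bibitem{Raz1}
Yu.~P.~Razmyslov, \emph{On Engel Lie algebras}, Algebra i Logika \textbf{10} (1971), 33--44.

\bibitem{Raz2}
Yu.~P.~Razmyslov, \emph{Identities of Algebras and Their Representations},
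Transl. Math. Monographs \textbf{138}, Amer. Math. Soc., 1994.

\bibitem{Sagle}
A.~A.~Sagle, \emph{Malcev algebras}, Trans. Amer. Math. Soc. \textbf{101} (1961), 426--458.

\bibitem{Sh}
I.~P.~Shestakov, \emph{Radicals and nilpotent elements of free alternative algebras},
Algebra i Logika \textbf{14} (1975), 354--365.

\bibitem{VL}
M.~Vaughan-Lee, \emph{5-Engel Lie algebras}, preprint, 2024.

\bibitem{Zel}
E.~I.~Zelmanov, \emph{On Engel Lie algebras}, Sibirsk. Mat. Zh. \textbf{29} (1988), no.~5, 112--117.

\bibitem{ZS}
E.~I.~Zelmanov and I.~P.~Shestakov,
\emph{Prime alternative superalgebras and nilpotence of the radical of a free alternative
algebra}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{54} (1990), 676--693.

\end{thebibliography}

\end{document}
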